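\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\s{\sigma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pl}{pl}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem*{klconj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The colored finite type invariants of classical links]
{The colored finite type invariants of classical links and the Kirk--Livingston conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

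\keywords{Finite type invariants, tied links, string links, skein relation, link homotopy, $C_k$-equivalence, nilpotent groups.}
\subjclass[2020]{57K16, 57K10, 20F18}

\begin{abstract}
In this paper we study the colored finite type invariants of oriented links, whose definition involves only crossings of a component with itself. We show that they also obey a special skein relation, which applies to \emph{crossings between different components}. We deduce that, on each link homotopy class, the integer-valued invariants of a given type form a group of finite rank. This disproves a conjecture of Kirk and Livingston from 1997. For two components and a fixed linking number, every invariant of colored type $r$ comes from a Vassiliev invariant of string links of order at most $3r$, and this bound is sharp. We further prove that the colored and the ordinary finite type invariants distinguish the same pairs of links, namely the pairs that fail to be $C_k$-equivalent for some $k$. As a consequence we prove two conjectures formulated by Melikhov, one of which arises from a problem of Habegger and Meilhan.
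\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theory of finite type invariants, founded by V.~A.~Vassiliev and M.~N.~Goussarov around 1990, brought the quantum invariants of knots under a single definition: an invariant has order at most $r$ if its extension to singular knots vanishes whenever there are more than $r$ double points. Two facts are basic in this theory. First, the integer-valued invariants of bounded order form a group of finite rank. Second, by the theorem of Goussarov \cite{go} and K.~Habiro \cite{ha}, two knots share all invariants of order less than $k$ exactly when they are $C_k$-equivalent. This paper is about what becomes of these two facts for links.

A link has two kinds of crossings. In 1997, P.~Kirk and C.~Livingston \cite{kl} proposed to impose the vanishing condition only when all double points are self-intersections of components. Following S.~A.~Melikhov \cite{me1,me2}, we say that the resulting invariants are of \emph{colored type} $r$. Among them are the Vassiliev invariants, all link homotopy invariants, and the coefficients of the multi-variable Conway polynomial. For $2$-component links with a fixed linking number, Kirk and Livingston showed that the invariants of colored type $1$ are generated, modulo constants, by the generalized Sato--Levine invariant. They expected the next case to be entirely different \cite[p.~1333]{kl}. We give their conjecture as it is restated in \cite[\S1.2]{me2}, where it is listed as open.

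\begin{klconj}[Kirk--Livingston]
There are infinitely many linearly independent $\Z$-valued invariants of colored type $2$ of $2$-component links with linking number $0$.
\end{klconj}

Indeed, the usual count of chord diagrams gives no bound here. A loop of a singular component can wind around the other component any number of times, and self-crossing changes cannot undo this.

The second fact also runs into difficulty. The Borromean rings and the unlink share all invariants of order $2$, but they are not $C_3$-equivalent \cite[Proposition~7.4]{ha}. For string links, the work of G.~Massuyeau \cite{ma} shows that invariants of sufficiently high order determine the $C_k$-equivalence class (see \cite[\S5]{me2}). For closed links this has not been known. Starting from a problem of N.~Habegger and J.-B.~Meilhan \cite[Problem~5.4]{hm}, Melikhov formulated Conjecture~(HM) of \cite{me2}: links that share all finite type invariants cannot be separated by finite type invariants of string links either. His study of Rolfsen's isotopy problem also led him to the conjecture that, among the invariants of PL isotopy, the colored finite type invariants distinguish no more links than the ordinary ones \cite[\S1.3]{me2}.

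One step of our argument resembles an idea of M.~Chlouveraki, J.~Juyumaya, K.~Karvounis and S.~Lambropoulou \cite{cjkl}. Their invariant $\Theta$, which comes from the Yokonuma--Hecke algebras, satisfies a skein relation only on crossings between different components. It is computed by lifting the components, one at a time, above the rest of the diagram, and the outcome is a sum over sublinks. The \emph{ties} of F.~Aicardi and Juyumaya \cite{aj} record which components are to be treated as one.

We apply a similar unlinking procedure to the strands of a tangle lying inside a link, and we regard two strands as tied when they belong to the same component. Each strand that is unlinked from a strand tied to it produces a self-intersection. For a Brunnian tangle the resulting sum over subtangles collapses to two terms. The argument works for any system of ties, that is, for any partition $\pi$ of the set of components. We call the corresponding invariants \emph{of $\pi$-type $r$}. The partition with one block gives the Vassiliev invariants, and the partition into singletons gives the colored ones. We obtain the following special skein relation (Theorem~\ref{skein}).

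\begin{introthm}\label{I1}
Let $\pi$ have $b$ blocks. An invariant of $\pi$-type $r$ does not change when a Brunnian tangle with more than $b(r+1)$ strands is inserted in the link.
\end{introthm}

So the crossings between different components, which the definition leaves free, are in fact constrained. For two components this leads to a sharp comparison with the Vassiliev invariants (Theorem~\ref{twocomp}).

\begin{introthm}\label{I2}
Let $v$ be an invariant of colored type $r$ of $2$-component links with linking number $\ell$. Then $v$ agrees, on string links with linking number $\ell$, with a Vassiliev invariant of string links of order at most $3r$. The bound $3r$ cannot be lowered.
\end{introthm}

For any number of components we have the following (Theorem~\ref{finite}).

\begin{introthm}\label{I3}
On each link homotopy class, the $\Z$-valued invariants of colored type $r$ form a group of finite rank. The rank is bounded in terms of $r$ and the number of components only. In particular, the Kirk--Livingston conjecture is false.
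\end{introthm}

Theorem~\ref{I1} also shows that every colored finite type invariant is an invariant of $C_k$-equivalence for some $k$. We prove that the Vassiliev invariants already separate the $C_k$-equivalence classes of closed links (Theorem~\ref{separate}). This gives the Goussarov--Habiro theorem for links in a stable form (Corollary~\ref{equiv}). As in \cite{me2}, invariants may take values in any abelian group.

\begin{introthm}\label{I4}
For two links in $S^3$ with the same number of components, the following are equivalent:
\begin{enumerate}[(a)]
\item they are $C_k$-equivalent for every $k$;
\item no colored finite type invariant distinguishes them;
\item no Vassiliev invariant distinguishes them;
\item for no prime $p$ does an $\F_p$-valued Vassiliev invariant distinguish them.
\end{enumerate}
\end{introthm}

The same holds modulo any collection of local moves, and both conjectures of Melikhov follow (Corollaries~\ref{PL} and~\ref{HM}). Another consequence is that links with any number of components are classified up to link homotopy by finite type invariants of link homotopy (Corollary~\ref{homotopy}). In characteristic zero this fails already for three components \cite{mt}.

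Several ingredients of the proofs have earlier sources. Alternating sums over disjoint sets of crossings go back to Y.~Ohyama \cite{oh}, Goussarov and T.~Stanford \cite{st}. Counting the strands of a $C_k$-move that lie on one component is an idea of T.~Fleming and A.~Yasuhara \cite{fy}. Lemma~\ref{filtration} is in substance due to Habiro and Massuyeau. The description of links by a group action in Proposition~\ref{cosets} is that of Habegger and X.-S.~Lin \cite{hl1,hl2} and of \cite{hm}. We prove these steps in the form needed here. To our knowledge, Theorems~\ref{I2}, \ref{I3} and~\ref{I4} are new.

\smallbreak
The paper is organized as follows. Section~\ref{prelim} contains the definitions and the results of Habiro that we use. In Section~\ref{special} we prove the special skein relation. Section~\ref{rank} is devoted to the Kirk--Livingston conjecture, first for two components and then in general. In Section~\ref{compare} we compare the colored invariants with the Vassiliev invariants. Section~\ref{further} lists some questions that remain open.

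\section{Tied links and their finite type invariants}\label{prelim}

In this section we fix our notation and recall what we need about string links and claspers. We work in the PL category. Links are ordered and oriented, and they lie in $S^3$. We denote by $\cL_m$ the set of ambient isotopy classes of $m$-component links.

\subsection{Ties and the two kinds of crossings}
Let $\pi$ be a partition of $\{1,\ldots,m\}$. Two components, possibly equal, are \emph{tied} if their indices lie in the same block of $\pi$. A crossing or a double point is \emph{tied} if its two arcs lie on tied components. The equivalence relation generated by tied crossing changes is called \emph{$\pi$-homotopy}.

We identify a singular link with the alternating sum of its resolutions in $\Z\cL_m$. Let $F^s_\pi\subset\Z\cL_m$ be the subgroup spanned by the singular links with $s$ double points, all of them tied. Then $F^{s+1}_\pi\subset F^s_\pi$.

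\begin{defn}
A map from $\cL_m$ to an abelian group is an invariant \emph{of $\pi$-type $r$} if its linear extension vanishes on $F^{r+1}_\pi$.
\end{defn}

When $\pi$ has one block, these are the Vassiliev invariants of order at most $r$. When $\pi$ consists of singletons, they are the invariants of \emph{colored type $r$}; in this case $\pi$-homotopy is link homotopy, and we write $F^s_{\rm col}$ for $F^s_\pi$. A Vassiliev invariant of order at most $r$ is of $\pi$-type $r$ for every $\pi$.

All resolutions of a singular link with tied double points lie in one $\pi$-homotopy class. So we may speak of invariants of $\pi$-type $r$ on a single class $\cH$. They are the homomorphisms defined on the group
$$
U_r(\cH):=\Z\cH/(F^{r+1}_\pi\cap\Z\cH).
$$
For $m=2$, the link homotopy classes are given by the linking number \cite{mi}.

\begin{rem}
The weights $\lambda^{\lk}$, which appear in Lickorish's formula for $\Theta$ \cite[Appendix~B]{cjkl}, are of colored type $0$. They are not Vassiliev invariants, since their successive differences are nonzero multiples of powers of $\lambda-1$.
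\end{rem}

\subsection{String links and local moves}
Fix points $p_1,\ldots,p_n$ on a diameter of the disc $D^2$. An \emph{$n$-string link} consists of $n$ disjoint arcs in $D^2\times[0,1]$, the $i$-th of which joins $(p_i,0)$ to $(p_i,1)$, up to isotopy relative to the boundary. The $n$-string links form a monoid $\cS_n$, where $\s\s'$ is $\s$ placed below $\s'$. The closure of $\s$ is denoted by $\widehat\s$.

We define $F^s_\pi\subset\Z\cS_m$ as for links. These are two-sided ideals, $F^s_\pi F^t_\pi\subset F^{s+t}_\pi$, and closure maps them into the corresponding subgroups of $\Z\cL_m$.

A ball is \emph{standard} for $L$ if it meets $L$ in a trivial tangle. Identify this tangle with the trivial string link, ignoring orientations, and replace it by a string link $\tau$. We call this \emph{inserting} $\tau$, and we denote the result by $L^\tau$. A \emph{local move} is the insertion of a fixed $\tau$, where we may prescribe the orientation of each strand and the component on which it lies. Crossing changes, self-crossing changes and the insertion of local knots are examples. We say that $\tau$ is \emph{Brunnian} if it becomes trivial when any one strand is deleted.

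\begin{lemma}\label{balls}
Let $Y$ and $Z$ each be a union of disjoint standard balls for $L$. Then an ambient isotopy preserving $L$ moves $Z$ off $Y$.
\end{lemma}

\begin{proof}
An ambient isotopy preserving $L$ shrinks a standard ball into an arbitrarily small neighbourhood of an arc that meets each of its strands once. Shrink $Y$ and $Z$ in this way. By general position, a small isotopy preserving $L$ makes the arcs of $Z$ disjoint from those of $Y$, and hence makes the shrunken balls disjoint. Now apply the inverse of the isotopy that shrank $Y$.
\end{proof}

Writing $L$ as the closure of a string link amounts to choosing a standard ball that meets each component once, namely the ball containing the closing arcs. Such a ball always exists. Lemma~\ref{balls} therefore gives:

\begin{cor}\label{lift}
Every link is the closure of a string link. If $L=\widehat\s$ and $L'$ is obtained from $L$ by inserting $\tau$, then $L'=\widehat{\s'}$, where $\s'$ is obtained from $\s$ by inserting $\tau$.
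\end{cor}

\subsection{The $C_k$-equivalence}
A \emph{$C_k$-tree} for a tangle $\gamma$ is a simple strict tree clasper of degree $k$ in the sense of \cite{ha}. It is a thickened unitrivalent tree with $k+1$ leaves, each leaf being a small disc that meets $\gamma$ once. Surgery along a $C_k$-tree $T$ is a \emph{$C_k$-move}, and its result is denoted by $\gamma^T$. These moves generate the \emph{$C_k$-equivalence}. A $C_1$-move is a crossing change, and $C_{k+1}$-equivalence implies $C_k$-equivalence. We use the following results of Habiro.

\begin{enumerate}[(C1)]
\item A $C_k$-move is the insertion of a Brunnian string link with $k+1$ strands in a regular neighbourhood of the tree \cite[Propositions~3.3 and~3.4]{ha}.
\item The monoid $\cS_n/C_k$ is a finitely generated nilpotent group \cite[Theorem~5.4]{ha}.
\item Let $T$ and $T'$ be a $C_i$-tree and a $C_j$-tree, disjoint from each other, for a tangle $\gamma$ in a compact oriented $3$-manifold. Passing an edge of $T$ through $\gamma$ changes $\gamma^T$ by a $C_{i+1}$-equivalence. Sliding a leaf of $T$ past a leaf of $T'$ along $\gamma$, or passing an edge of $T$ through an edge of $T'$, changes $\gamma^{T\cup T'}$ by a $C_{i+j}$-equivalence \cite[Theorem~3.17 and Propositions~4.4--4.6]{ha}.
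\end{enumerate}

\section{A special skein relation for invariants of finite $\pi$-type}\label{special}

In this section we carry out an unlinking procedure on the strands of a Brunnian tangle. Here $L$ is either a link or a string link with $m$ components.

\subsection{Unlinking the strands of a Brunnian tangle}

\begin{lemma}\label{unlink}
Let $L^\tau$ be obtained from $L$ by inserting a Brunnian string link $\tau$. Suppose that $s+1$ strands of $\tau$ lie on components in the same block of $\pi$. Then $L^\tau-L\in F^s_\pi$.
\end{lemma}

\begin{proof}
We may assume that $s\geq1$. Call one of the $s+1$ strands the \emph{root}, and let $J$ be the set of the other $s$. Since $\tau$ is Brunnian, we can isotope it so that all strands except the root are straight. Project onto the plane of the straight strands, with the root in general position. Every crossing of this diagram involves the root.

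For $i\in J$, let $X_i$ be the set of crossings at which the root passes over the strand $i$. The sets $X_i$ are disjoint and consist of tied crossings. For $S\subset J$, let $\tau_S$ be obtained by switching all crossings in $X_i$ for all $i\in S$.

In $\tau_S$ the strands in $S$ have only overcrossings. So they can be pushed forward into a collar of the boundary of the ball, where they do not obstruct isotopies of the remaining strands. The remaining strands form $\tau$ with $S$ deleted, which is trivial if $S\neq\emptyset$. Hence $\tau_S$ is trivial for every nonempty $S$, and
\begin{equation}\label{subtangles}
L^\tau-L=\sum_{S\subset J}(-1)^{|S|}L^{\tau_S}.
\end{equation}

Let $c_x$ be the operation of switching the crossing $x$. These operations commute, and the right-hand side of \eqref{subtangles} is $\prod_{i\in J}\bigl(1-\prod_{x\in X_i}c_x\bigr)$ applied to $L^\tau$. Order each $X_i$ and write
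$$
1-\prod_{x\in X_i}c_x=\sum_{x\in X_i}(1-c_x)\prod_{x'\in X_i,\ x'<x}c_{x'}.
$$
After expanding the product over $i\in J$, each term is, up to sign, a singular link with one double point in each $X_i$. These $s$ double points are tied.
\end{proof}

\subsection{The skein relation}

\begin{thm}\label{skein}
Let $\pi$ have $b$ blocks, and let $\tau$ be a Brunnian string link with more than $b(r+1)$ strands. For any insertion of $\tau$ in $L$ we have $L^\tau-L\in F^{r+1}_\pi$. Thus $L^\tau$ is $\pi$-homotopic to $L$, and every invariant $v$ of $\pi$-type $r$ satisfies
$$
v(L^\tau)=v(L).
$$
In particular, $v$ is an invariant of $C_k$-equivalence for $k\geq b(r+1)$.
\end{thm}

\begin{proof}
Some block carries at least $r+2$ strands of $\tau$, so Lemma~\ref{unlink} applies with $s=r+1$. Since $F^{r+1}_\pi\subset F^1_\pi$, the two links are $\pi$-homotopic. The last statement follows from (C1).
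\end{proof}

\begin{rem}
The choice of the root is what makes Lemma~\ref{unlink} useful. Let $\tau$ be a Brunnian pure braid in which one strand of the first component winds around $r+2$ straight strands of the second. In this diagram all crossings are between different components, so the definition of colored type says nothing about them. Taking a strand of the second component as the root shows that no invariant of colored type $r$ detects the insertion.
\end{rem}

\begin{rem}
For the partition into singletons, the $C_k$-invariance in Theorem~\ref{skein} can also be obtained from the results of \cite{fy} on self $C_j$-equivalence, together with the invariance of colored finite type invariants under that relation for large $j$ \cite[\S1.2]{me2}.
\end{rem}

\section{The rank of the groups of colored invariants}\label{rank}

In this section we disprove the Kirk--Livingston conjecture. We begin with a lemma on singular string links, which will be needed again in Section~\ref{compare}.

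\subsection{A useful filtration}
Fix $n\geq1$ and $k\geq2$, and set $G:=\cS_n/C_k$. Let $G_j\subset G$ consist of the classes of string links that are $C_j$-equivalent to the trivial one. Let $W^D\subset\Z G$ be spanned by the products
$$
(g_1-1)\cdots(g_s-1)\,g\qquad\text{with } s\geq0,\ g\in G,\ g_i\in G_{j_i},\ j_i\geq1,\ j_1+\cdots+j_s\geq D.
$$
Let $I$ be the augmentation ideal of $\Z G$. Since $G_j=\{1\}$ for $j\geq k$, we have
\begin{equation}\label{WI}
W^D\subset I^N\qquad\text{whenever } D>(N-1)(k-1).
\end{equation}

\begin{lemma}[cf.~\cite{ha,ma,me2}]\label{filtration}
The image in $\Z G$ of a singular string link with $D$ double points lies in $W^D$.
\end{lemma}

\begin{proof}
For disjoint trees $T_1,\ldots,T_s$ for a string link $\s$, set
$$
[\s;T_1,\ldots,T_s]:=\sum_{S\subset\{1,\ldots,s\}}(-1)^{s-|S|}\,\s^{\bigcup_{i\in S}T_i}\in\Z G .
$$
A singular string link with $D$ double points is, up to sign, such a bracket with $D$ trees of degree $1$. We show that every bracket whose trees have total degree $D$ lies in $W^D$.

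We use induction on $s$, the case $s=0$ being clear. For fixed $s$ we use downward induction on $D$. This induction starts because, for $D>s(k-1)$, some tree has degree at least $k$ and the bracket vanishes.

Choose a collar of the bottom of the cylinder in which $\s$ is trivial and which meets none of the trees. We move $T_1$ into this collar. First slide its leaves down the strands, keeping their order on each strand. Then push the rest of $T_1$ down, keeping the leaves fixed. The tree $T_1$ stays embedded, and by general position the motion consists of isotopies and finitely many of the modifications listed in (C3). For each modification, apply (C3) inside a regular neighbourhood of the one or two trees involved and of the ball where the modification takes place. This neighbourhood is disjoint from the other trees.

If an edge of $T_1$ passes through $\s$, only the terms involving $T_1$ change. The bracket then changes by a signed sum of brackets in which $T_1$ is replaced by a tree of degree $\deg T_1+1$. These lie in $W^{D+1}$ by the second induction.

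If $T_1$ passes an edge or a leaf of $T_j$, only the terms involving both trees change. The bracket then changes by a signed sum of brackets in which $T_1$ and $T_j$ are replaced by one tree of degree $\deg T_1+\deg T_j$. These lie in $W^D$ by the first induction.

Once $T_1$ lies in the collar, the bracket equals $(g_1-1)\,[\s;T_2,\ldots,T_s]$ with $g_1\in G_{\deg T_1}$. This lies in $W^D$ by the first induction.
\end{proof}

\subsection{Behaviour on $2$-component links}

\begin{thm}\label{twocomp}
Let $v$ be an invariant of colored type $r$ of $2$-component links with linking number $\ell$. There is a Vassiliev invariant $w$ of $2$-string links, of order at most $3r$, such that $w(\s)=v(\widehat\s)$ whenever $\lk\s=\ell$. The bound $3r$ cannot be lowered.
\end{thm}

\begin{proof}
Let $\Delta\in\cS_2$ be the positive full twist. It is central and invertible, and $\lk\Delta=1$. So $\varphi(\s):=\s\Delta^{-\lk\s}$ is an endomorphism of $\cS_2$. Define
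$$
w(\s):=v\bigl(\widehat{\varphi(\s)\Delta^\ell}\bigr).
$$
Clearly $w(\s)=v(\widehat\s)$ if $\lk\s=\ell$.

Take $k=2r+2$ and $G=\cS_2/C_k$. The linking number is invariant under $C_2$-moves, so $\varphi$ descends to $G$. By Theorem~\ref{skein}, it induces a ring homomorphism
$$
\Phi:\Z G\longrightarrow\Z\cS_2/F^{r+1}_{\rm col},
$$
and $w$ factors through $\Phi$. By Lemma~\ref{filtration}, it suffices to show that $\Phi(W^{3r+1})=0$.

We claim that, for $g\in G_j$, the element $\Phi(g)-1$ lies in the image of $F^{e(j)}_{\rm col}$, where
$$
e(j):=\max\{1,\lfloor j/2\rfloor\}.
$$
For $j=1$ this holds because a $2$-string link with linking number $0$ is link homotopic to the trivial one \cite{hl1}. For $j\geq2$ we have $\varphi(g)=g$, and $g$ is joined to the trivial string link by $C_j$-moves. Among the $j+1$ strands of such a move, at least $\lfloor j/2\rfloor+1$ lie on one component. The claim follows from Lemma~\ref{unlink}.

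Now $e(j)\geq j/3$ for all $j\geq1$. Hence $j_1+\cdots+j_s\geq3r+1$ implies $e(j_1)+\cdots+e(j_s)\geq r+1$. So $\Phi$ vanishes on each of the products spanning $W^{3r+1}$.

For the last statement take $\ell=0$, and let $\beta$ be the Sato--Levine invariant, which is Milnor's $\bar\mu(1122)$ up to sign. It is of colored type $1$ \cite{kl}, so $\beta^r$ is of colored type $r$ by the Leibniz rule. Further, $\beta$ is additive on string links with linking number $0$. Let $\omega$ be obtained from the trivial string link by surgery along a $C_3$-tree in which each of the two pairs of adjacent leaves meets both strands. The usual computation of Milnor invariants from trees gives $\beta(\widehat\omega)=\pm2$.

By Lemma~\ref{unlink} for the partition with one block, $(\omega-1)^r$ is a combination of singular string links with $3r$ double points. On the other hand, any $w$ that extends $\beta^r$ satisfies
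$$
w\bigl((\omega-1)^r\bigr)=\sum_{j=0}^r(-1)^{r-j}\binom rj(\pm2j)^r=(\pm2)^r\,r!\neq0 .
$$
So $w$ has order at least $3r$.
\end{proof}

\begin{cor}\label{KLfalse}
The Kirk--Livingston conjecture is false.
\end{cor}

\begin{proof}
The assignment $v\mapsto w$ is linear, and it is injective by Corollary~\ref{lift}. So the $\Z$-valued invariants of colored type $2$ of links with linking number $0$ embed in the group of $\Z$-valued Vassiliev invariants of $2$-string links of order at most $6$. This group has finite rank, because there are finitely many chord diagrams on two strands with at most six chords.
\end{proof}

\subsection{General behaviour on links}
With more components we can no longer untwist by a central element. We use instead the fact that subgroups of a finitely generated nilpotent group are finitely generated.

\begin{thm}\label{finite}
For every partition $\pi$ of $\{1,\ldots,m\}$ and every $r\geq0$ there is an integer $N$ such that, for every $\pi$-homotopy class $\cH$, the abelian group $U_r(\cH)$ is generated by $N$ elements.
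\end{thm}

\begin{proof}
Let $\pi$ have $b$ blocks, and set $k=b(r+1)$ and $G=\cS_m/C_k$. By Theorem~\ref{skein}, closure induces a homomorphism of abelian groups
$$
u:\Z G\longrightarrow\Z\cL_m/F^{r+1}_\pi .
$$
Let $H\subset G$ be the subgroup generated by the elements $[\s'][\s]^{-1}$, where $\s'$ and $\s$ differ by one tied crossing change. By (C2), $H$ is finitely generated. So finitely many elements $h_1,\ldots,h_t$ of this form generate $H$. The number $t$ depends only on $\pi$ and $r$.

Choose a string link whose closure lies in $\cH$, and let $g_0$ be its class in $G$. By Corollary~\ref{lift}, every link in $\cH$ is the closure of a string link whose class lies in $Hg_0$. Hence $U_r(\cH)$ is a subgroup of $u(\Z H\,g_0)$.

Let $I_H$ be the augmentation ideal of $\Z H$. Then $I_H^{r+1}g_0$ is spanned by the products
$$
x_0(h_{i_0}-1)\,x_1(h_{i_1}-1)\cdots x_r(h_{i_r}-1)\,g_0\qquad(x_0,\ldots,x_r\in H).
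$$
Each $h_i-1$ has the form $([\s']-[\s])[\s]^{-1}$. So it is, up to sign, the class of a singular string link with one tied double point. The product above is therefore, up to sign, the class of a singular string link with $r+1$ tied double points. This shows that $u(I_H^{r+1}g_0)=0$.

Consequently, $U_r(\cH)$ is a subgroup of a quotient of $\Z H/I_H^{r+1}$. The last group is generated by the products of at most $r$ factors $h_i-1$. We may take $N=1+t+\cdots+t^r$.
\end{proof}

Theorem~\ref{I3} is the case of the partition into singletons.

\section{Comparison of the colored invariants with the Vassiliev invariants}\label{compare}

In this section we prove that the Vassiliev invariants separate the $C_k$-equivalence classes of links. Fix $m$ and a set $\cM$ of local moves, which may be empty. We write $\sim_k$ for the equivalence relation generated by the moves in $\cM$ and the $C_k$-moves. It is defined on links, and on tangles whose arcs are numbered by $1,\ldots,m$.

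\begin{thm}\label{separate}
Let $L,L'\in\cL_m$ with $L\not\sim_kL'$. Then there exist a prime $p$ and an $\F_p$-valued Vassiliev invariant which is invariant under $\sim_k$ and distinguishes $L$ from $L'$.
\end{thm}

All links in $\cL_m$ are $C_1$-equivalent, so we assume that $k\geq2$.

\subsection{Links as double cosets}
Write $S^3=B_-\cup(S^2\times[0,1])\cup B_+$, and regard $D^2$ as a disc in $S^2$. Let $c_\pm\subset B_\pm$ be the standard trivial tangle whose $i$-th arc joins the points $p_{2i-1}$ and $p_{2i}$. Orient the even strands of a $2m$-string link upwards and the odd strands downwards, and orient $c_\pm$ accordingly. Each $\Sigma\in\cS_{2m}$ then has a \emph{plat closure}
$$
\pl(\Sigma):=c_-\cup\Sigma\cup c_+\in\cL_m .
$$

A \emph{lower base} of $L$ is an orientation-preserving embedding $B_-\to S^3$ under which the preimage of the $i$-th component is the $i$-th arc of $c_-$, with its orientation. \emph{Upper bases} are defined in the same way. A \emph{presentation} of $L$ is a pair $(\Sigma,f)$, where $f$ is an orientation-preserving homeomorphism of $S^3$ taking $\pl(\Sigma)$ to $L$. It determines the bases $f|_{B_-}$ and $f|_{B_+}$.

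Conversely, any disjoint lower and upper bases come from a presentation. Indeed, by the disc theorem they extend to a homeomorphism $f$ of $S^3$. Each component of $f^{-1}(L)$ passes once through each of $B_\pm$, so the orientations force the remaining $2m$ arcs to join corresponding endpoints. By general position these arcs miss a vertical segment of $S^2\times[0,1]$, and so they can be pushed into $D^2\times[0,1]$. In particular, every link has a presentation.

Using also Lemma~\ref{balls}, we see the following. Given disjoint standard balls for $L$, there is a presentation of $L$ in which they all lie inside the string link $\Sigma$.

Now set $G:=\cS_{2m}/C_k$. By attaching $\Sigma$ as a collar, $G$ acts on the left on the $\sim_k$-classes of tangles in $B_+$ whose arcs have the same endpoints and numbering as those of $c_+$. Likewise it acts on the right on the $\sim_k$-classes of tangles in $B_-$. Let $A_\pm\subset G$ be the stabilizer of the class of $c_\pm$.

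\begin{prop}[cf.~\cite{hl2,hm}]\label{cosets}
For $\Sigma,\Sigma'\in\cS_{2m}$, we have $\pl(\Sigma)\sim_k\pl(\Sigma')$ if and only if $A_-[\Sigma]A_+=A_-[\Sigma']A_+$.
\end{prop}

\begin{proof}
Suppose that $[\Sigma']=[\alpha_-][\Sigma][\alpha_+]$ with $[\alpha_\pm]\in A_\pm$. Then $\pl(\Sigma')$ is $C_k$-equivalent to $(c_-\alpha_-)\cup\Sigma\cup(\alpha_+c_+)$, and this link is $\sim_k$-equivalent to $\pl(\Sigma)$.

For the converse, we first show that all presentations of a link $L$ give the same double coset. Let $(\Sigma,f)$ and $(\Sigma',f')$ have the same lower base. Then $(f')^{-1}f$ is the identity on $B_-$ and takes $\pl(\Sigma)$ to $\pl(\Sigma')$. By the Alexander trick, the tangles $\Sigma c_+$ and $\Sigma'c_+$ are isotopic relative to the boundary. Hence $[\Sigma]A_+=[\Sigma']A_+$. In the same way, presentations with the same upper base give $A_-[\Sigma]=A_-[\Sigma']$.

Now take any two presentations. By Lemma~\ref{balls} we may compose $f'$ with an ambient isotopy preserving $L$, so that the four bases become disjoint. This does not change $\Sigma'$. Choose a third presentation with the lower base of the first and the upper base of the second. By the previous paragraph, all three give the same double coset.

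Finally, let $L'$ be obtained from $L$ by a $C_k$-move or by a move in $\cM$. Choose a presentation of $L$ in which the ball of the move lies inside $\Sigma$. Performing the move there gives $\Sigma'$ with $\pl(\Sigma')=L'$ and $\Sigma'c_+\sim_k\Sigma c_+$. Hence $[\Sigma']A_+=[\Sigma]A_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{separate}}
We use the theorem of J.~C.~Lennox and J.~S.~Wilson \cite{lw}: in a polycyclic group, the product of any two subgroups is closed in the profinite topology. Since $A_-gA_+=g\,(g^{-1}A_-g)A_+$, every double coset is closed as well. By (C2), this applies to $G$.

Let $g,g'\in G$ come from presentations of $L$ and $L'$. By Proposition~\ref{cosets}, $g'\notin A_-gA_+$. So there is a finite quotient of $G$ in which the image of $g'$ lies outside the image of $A_-gA_+$. This quotient is nilpotent, so it is the direct product of its Sylow subgroups. Each of its subgroups is the product of its projections to these factors, and hence the same holds for each double coset. Therefore there are a prime $p$, a finite $p$-group $Q$ and a surjection $\rho:G\to Q$ such that
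$$
\rho(g')\notin\rho(A_-gA_+).
$$

Let $\chi:Q\to\F_p$ be the characteristic function of the double coset $\rho(A_-gA_+)$, and define
$$
v(\pl(\Sigma)):=\chi(\rho[\Sigma]).
$$
By Proposition~\ref{cosets}, $v$ is a well-defined link invariant and it is invariant under $\sim_k$. Moreover, $v(L)=1$ and $v(L')=0$.

It remains to show that $v$ is of finite order. Consider a singular link with $D>(|Q|-1)(k-1)$ double points. Take one of its resolutions, and choose a presentation in which small balls around the resolved points lie inside the string link. This writes the singular link as the plat closure of a singular string link with $D$ double points. By Lemma~\ref{filtration} and \eqref{WI}, the image of that singular string link in $\Z G$ lies in $I^{|Q|}$.

Since $Q$ is a $p$-group, the augmentation ideal of $\F_p[Q]$ is nilpotent. As $\F_p[Q]$ has dimension $|Q|$, the $|Q|$-th power of this ideal is zero. So our element maps to zero in $\F_p[Q]$, and $v$ vanishes on the singular link. \qed

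\subsection{Consequences}
We call a link invariant \emph{$\cM$-invariant} if it does not change under the moves in $\cM$.

\begin{cor}\label{equiv}
Let $\pi$ be any partition of $\{1,\ldots,m\}$. For $L,L'\in\cL_m$ the following are equivalent:
\begin{enumerate}[(a)]
\item $L\sim_kL'$ for every $k$;
\item no $\cM$-invariant invariant of finite $\pi$-type distinguishes $L$ from $L'$;
\item no $\cM$-invariant Vassiliev invariant distinguishes $L$ from $L'$;
\item for no prime $p$ does an $\cM$-invariant $\F_p$-valued Vassiliev invariant distinguish $L$ from $L'$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{skein} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (d). Theorem~\ref{separate} shows that (d) implies (a).
\end{proof}

Theorem~\ref{I4} is the case $\cM=\emptyset$. Next, PL isotopy is generated by ambient isotopy and the insertion of local knots (see \cite[\S1.3]{me2}). Taking these insertions for $\cM$, we obtain the conjecture of Melikhov on colored invariants.

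\begin{cor}\label{PL}
If two links are distinguished by a colored finite type invariant of PL isotopy, then they are distinguished by a Vassiliev invariant of PL isotopy.
\end{cor}

We now turn to Conjecture~(HM). In \cite{me2}, two links are said to be \emph{not separated by type $n$ invariants of string links} if they are joined by a finite chain of links with the following property: any two consecutive links in the chain are closures of string links that share all Vassiliev invariants of order at most $n$.

\begin{cor}[Conjecture~(HM)]\label{HM}
If no Vassiliev invariant distinguishes two links, then for every $n$ they are not separated by type $n$ invariants of string links.
\end{cor}

\begin{proof}
By Corollary~\ref{equiv}, the links are joined by a chain of $C_{n+1}$-moves. By Corollary~\ref{lift}, the two links in each step are closures of string links that differ by one $C_{n+1}$-move. By Theorem~\ref{skein} for the partition with one block, these string links share all Vassiliev invariants of order at most $n$.
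\end{proof}

\begin{cor}\label{homotopy}
Two links in $\cL_m$ are link homotopic if and only if they share, for every prime $p$, all $\F_p$-valued Vassiliev invariants of link homotopy.
\end{cor}

\begin{proof}
Let $\cM$ consist of the self-crossing changes. By Theorem~\ref{skein} with $b=m$ and $r=0$, a $C_m$-move does not change the link homotopy class. So $\sim_m$ is link homotopy, and Theorem~\ref{separate} applies.
\end{proof}

\begin{rem}
Torsion coefficients are necessary in Theorem~\ref{separate} and Corollary~\ref{homotopy}. For at most five components, every finite type invariant of link homotopy in characteristic zero is a polynomial in the linking numbers \cite{mt}. Such invariants cannot tell the Borromean rings from the unlink. An $\F_2$-valued invariant that does so is
$$
(1+\lk_{12})(1+\lk_{13})(1+\lk_{23})\,\mu_{123}\pmod 2,
$$
computed on any string link with the given closure. It is well defined because the triple linking number $\mu_{123}$ of a link is defined modulo the greatest common divisor of the three linking numbers.
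\end{rem}

\section{Further research directions}\label{further}

We end with some questions that our results do not answer.

\subsection{Computing the ranks}
Corollary~\ref{KLfalse} reduces the determination of the invariants of colored type $2$ to a problem about string link invariants of order at most $6$. We have not computed the exact rank. We also do not know whether the number $b(r+1)$ in Theorem~\ref{skein} is optimal in general, or what should replace the bound $3r$ for three or more components.

\subsection{Rational coefficients and explicit orders}
The invariants in Theorem~\ref{separate} take values in finite fields, and the bound on their order depends on the pair of links. Our proof does not decide whether links sharing all rational Vassiliev invariants must be $C_k$-equivalent for every $k$. It also does not settle the Goussarov--Habiro conjecture that invariants of order less than $k$ classify string links up to $C_k$-equivalence.

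\subsection{Links in other $3$-manifolds}
The special skein relation is local, so it holds in every oriented $3$-manifold. The finiteness arguments, on the other hand, rely on (C2). It would be interesting to determine the manifolds for which Theorems~\ref{finite} and~\ref{separate} remain true.

\end{document}
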